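\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,url}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\LFP}{\mathrm{LFP}}
\newcommand{\FPC}{\mathrm{FPC}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\stp}{\mathrm{stp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Cb}{\mathrm{Cb}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

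\title{Tameness in fixed-point logic with counting and Lachlan's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lachlan conjectured that every stable, countably categorical theory is $\omega$-stable, and Hrushovski gave a counterexample. We prove that the conjecture holds for limit theories of exact classes, that is, classes of finite structures in which the size of a definable set is determined by the type of its parameters. No rank or chain condition is assumed.

As a consequence, we classify the classes of finite structures that have few types in counting logic and lack the independence property in fixed-point logic with counting. Up to finitely many exceptions, their members are finite envelopes of finitely many $\omega$-stable, countably categorical structures. In particular, each is determined by a bounded number of numerical invariants.
\end{abstract}

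\maketitle

\section{Introduction}

Bhaskar and Kruckman \cite{BK} transferred Shelah's dividing lines to least fixed-point logic ($\LFP$) over classes of finite structures. They proved that $\LFP$-NOP is equivalent to $\LFP$-NIP, and that it amounts to stability together with non-proficiency, a finite-variable form of countable categoricity. They asked whether such classes have an asymptotic structure theory.

For $\omega$-stable, countably categorical theories, a structure theory is provided by the work of Zilber \cite{Z}, Cherlin, Harrington, and Lachlan \cite{CHL}, and Cherlin and Hrushovski \cite{CH}. The obstacle is the gap between stability and $\omega$-stability. Lachlan conjectured that there is no such gap for countably categorical theories \cite{La}, but Hrushovski's pseudoplane \cite{H88} refutes this. Here we show that the gap closes when counting is definable: \emph{a countably categorical NIP limit of an exact class of finite structures is $\omega$-stable, of finite Morley rank, and one-based} (Theorem~\ref{thm:main}).

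This gives a structure theory of the requested kind for fixed-point logic with counting ($\FPC$). A class has few counting types and $\FPC$-NIP if and only if almost all of its members are envelopes of finitely many $\omega$-stable, countably categorical structures (Theorem~\ref{thm:structure}). Numerical regularity thus forces symmetry: the automorphism groups of the members have boundedly many orbits on $r$-tuples, for each $r$ (Corollary~\ref{cor:dichotomy}).

Earlier theorems that derive one-basedness from counting start from finite rank. This is so for Zilber's theorem, for Hrushovski's theorem on unimodular minimal sets \cite{H92}, and for Elwes's theorem on stable measurable structures \cite{El,KP}. The classification in \cite{CH} assumes few \emph{orbits}, which for us is a conclusion. Djordjevi\'c \cite{Dj} obtains $\omega$-stable models of stable finite-variable theories under an amalgamation hypothesis. Anscombe, Macpherson, Steinhorn, and Wolf \cite[\S7]{AMSW} ask whether simple limits of exact classes are one-based; our theorem answers this in the stable, countably categorical case.

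The proof has two parts. We measure forking by the drop in the logarithm of cardinality. If a primitive type admits arbitrarily small drops, we build a definable family whose sizes have the first four moments of a Poisson distribution. This is impossible, since by stationarity almost all members of the family have the same size (Section~\ref{sec:gap}). The conflict between an exact count and a moment calculation goes back to \cite{Z,H92}, where it concerns finite intersections of plane curves. Once the drops are bounded away from zero, a binding group argument gives finite rank (Section~\ref{sec:rank}).

We do not settle the question of \cite{BK} in its original form, without counting. Section~\ref{sec:further} says what remains.

\subsection{Counting logics}

Classes of finite structures are infinite and contain at most one structure of each isomorphism type. ``Almost all'' means all but finitely many. As in \cite{BK}, the limit theory $\Th(\C)$ consists of the first-order sentences true in almost all members of $\C$.

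We write $C^k$ for $k$-variable logic with counting quantifiers. The $C^k$-types of tuples in a finite structure are the colour classes of a Weisfeiler--Leman algorithm. Formulas of $\FPC$ will have only element variables free. A class has \emph{$\FPC$-NOP} (resp.\ \emph{$\FPC$-NIP}) if no $\FPC$ formula has arbitrarily large instances of the order (resp.\ independence) property in its members.

\begin{fact}[see \cite{Ot}]\label{fact:fpc}
Fix a finite relational signature.
\begin{enumerate}
\item For each $\FPC$ formula there is $k$ such that, in every finite structure, the formula defines a union of $C^k$-types.
\item For $k\ge r$, some $\FPC$ formula defines, in every finite structure, a linear preorder on $r$-tuples whose equivalence classes are the $C^k$-types.
\end{enumerate}
\end{fact}

\begin{defi}
A class $\C$ has \emph{few counting types} if for each $r$ there is $N_r$ such that, for every $k\ge r$, almost all members of $\C$ realize at most $N_r$ different $C^k$-types of $r$-tuples.
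\end{defi}

By Fact~\ref{fact:fpc}(2), $\FPC$-NOP already bounds the number of $C^k$-types for each $k$. The definition asks that the bound be eventually independent of $k$. This is the counting analogue of the step from non-proficiency to countable categoricity.

\subsection{Exact classes}

Languages are countable, and ultraproducts are nonprincipal, over a countable index set. A definable set $X$ in an ultraproduct of finite structures has a nonstandard cardinality $|X|$.

\begin{defi}
A class $\C$ is \emph{exact} \cite{AMSW,Wo} if for each formula $\varphi(x;y)$ there is a finite partition of the tuples $y$, defined by formulas without parameters, such that in each $\A\in\C$ the size of $\varphi(A;b)$ depends only on the part containing $b$.

An infinite ultraproduct $\M$ of finite structures is \emph{exact} if, for each $\varphi(x;y)$, the cardinality $|\varphi(M;b)|$ depends only on $\tp(b)$.
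\end{defi}

Every infinite ultraproduct of an exact class is exact. The next lemma is known; see \cite[Proposition 1.3]{K}.

\begin{lem}\label{lem:nip}
A countably categorical NIP ultraproduct of finite structures is stable.
\end{lem}
\begin{proof}
Otherwise, by Shelah's dichotomy \cite[Theorem II.4.7]{S}, it has a definable partial preorder with an infinite chain. A finite preorder with a long chain has elements of each small height, and having height $j$ is first-order. So there are infinitely many types over a finite set in a single sort, a contradiction.
\end{proof}

\subsection{Results from stability theory}

We assume familiarity with forking, canonical bases, and $U$-rank, as in \cite{Pi}. Beyond this, we use four facts.

\begin{fact}[\cite{La,CHL}]\label{fact:chl}
A superstable, countably categorical theory is $\omega$-stable, of finite Morley rank, and one-based.
\end{fact}

\begin{fact}[{\cite[Chapter 7, \S4]{Pi}}]\label{fact:binding}
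Work in the monster model of a stable theory, with imaginaries. Let $F$ be algebraically closed, and let $V$ be an $F$-definable set. If $\tp(x/F)$ is non-orthogonal to a type containing $V$, then there is $h\in\dcl(Fx)\setminus F$ such that $q=\tp(h/F)$ is internal to $V$. The automorphisms fixing $F\cup V$ pointwise induce on the realizations of $q$ a group isomorphic to an $F$-type-definable group. Two tuples of realizations are conjugate under this group if they have the same type over $F\cup V$.
\end{fact}

\begin{fact}[\cite{Fe,BCM}]\label{fact:nilpotent}
A stable, countably categorical group is nilpotent-by-finite.
\end{fact}

The last fact is needed only in Section~\ref{sec:structure}. It combines coordinatization \cite{CHL} with quasifinite axiomatizability \cite{H89}, in the form given in \cite[\S\S3.2, 4.4]{CH}.

\begin{fact}\label{fact:envelopes}
A countable $\omega$-stable, countably categorical structure $\M$ is interdefinable with a structure in a finite relational language. In such a language, it has a family of finite substructures, its \emph{envelopes}, with the following properties.
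\begin{enumerate}
\item Tuples from an envelope which have the same type in $\M$ are conjugate under an automorphism of the envelope.
\item There are a sentence $\chi\in\Th(\M)$ and finitely many definable families of sets in $\M^\eq$ (the canonical projective geometries), each indexed by a complete type, with the following property. A finite model of $\chi$ in which the members of each family have a common size is isomorphic to an envelope, and is determined up to isomorphism by these sizes.
\end{enumerate}
\end{fact}

\section{Counting dimension and forking}\label{sec:dimension}

In Sections \ref{sec:dimension}--\ref{sec:rank}, until Theorem~\ref{thm:main}, $\M$ is exact, stable, and countably categorical. We work in $\M^\eq$. Letters denote single imaginaries, or equivalently finite tuples. A Morley sequence \emph{of $a$ over $b$} is a Morley sequence in $\stp(a/b)$.

Each sort carries only finitely many strong types over a finite set. So each strong type is a definable set, with which we identify it. Exactness passes to $\M^\eq$: a quotient can be counted by summing, over the types in the set being quotiented, the size of the type divided by the size of its classes. Naming $\acl(B)$, for finite $B$, preserves all our hypotheses. We do this freely, and we always assume that $\acl(\emptyset)$ has been named.

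Each canonical base is interdefinable with a single imaginary. Indeed, parallelism among the conjugates of a strong type is an invariant, hence definable, relation on their codes.

Let $\delta(a/b)$ be $\log|\tp(a/b)|$, taken modulo the finite hyperreals; this is the pseudofinite dimension of \cite{H13}. It is unchanged on passing to strong types, and it vanishes exactly when $a\in\acl(b)$. By exactness, $\delta(ab/c)=\delta(a/c)+\delta(b/ac)$. Hence
\[
I(a;b/c)=\delta(a/c)-\delta(a/bc)
\]
is nonnegative, is symmetric in $a$ and $b$, and satisfies the chain rule $I(a;bb'/c)=I(a;b/c)+I(a;b'/bc)$. The next lemma is a standard argument; compare \cite{GMS}.

\begin{lem}\label{lem:forking}
The realizations of $\stp(a/c)$ which fork with $b$ over $c$ form an infinitesimal fraction of $\stp(a/c)$. Hence $a\ind_c b$ if and only if $I(a;b/c)=0$.
\end{lem}
\begin{proof}
A forking extension divides. So for some $k$ it has infinitely many conjugates over $\acl(c)$, no $k$ of which meet. These all have the same size, which is therefore an infinitesimal fraction of $|\stp(a/c)|$. There are finitely many extensions to $\acl(bc)$, and exactly one of them does not fork.
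\end{proof}

\begin{lem}\label{lem:cb}
Let $g=\Cb(a/b)$. Then $I(a;b)\le\delta(g)$, and there is $m\in\mathbb N$ such that $\delta(g/c)\le m\,I(a;b/c)$ for every $c\in\acl(b)$.
\end{lem}
\begin{proof}
The first claim holds because $a\ind_g b$. For the second, let $\bar a=(a_1,\dots,a_m)$ be a Morley sequence of $a$ over $b$ with $g\in\dcl(\bar a)$. Since $g\in\acl(b)$,
\[
\delta(g/c)=I(g;b/c)\le\delta(\bar a/c)-\delta(\bar a/b)\le m\delta(a/c)-m\delta(a/b).\qedhere
\]
\end{proof}

\begin{defi}
The type $\stp(x/b)$ is \emph{primitive} if $x\notin\acl(b)$ and every $e\in\acl(bx)$ satisfies $e\in\acl(b)$ or $x\in\acl(be)$. A \emph{composition series} for $x$ over $b$ is a sequence $e_0,\dots,e_r$ with $e_0\in\acl(b)$, $e_r=x$, $e_i\in\acl(be_{i+1})$, and each $\stp(e_{i+1}/be_i)$ primitive.
\end{defi}

A related chain condition, for all countably categorical structures, appears in \cite{ET}.

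\begin{lem}\label{lem:series}
As $e$ ranges over $\acl(bx)$, $\delta(e/b)$ takes finitely many values. Hence $x$ has a composition series over $b$.
\end{lem}
\begin{proof}
Let $x,x'$ be a Morley pair over $be$. Then $\delta(x'/bx)=\delta(x'/be)=\delta(x/b)-\delta(e/b)$, and there are finitely many possibilities for $\tp(xx'/b)$. Now take a longest chain of algebraically closed sets between $\acl(b)$ and $\acl(bx)$.
\end{proof}

Given an infinite definable set $X$, put $n=|X|$. Let $d$ and $\iota$ be the standard parts of $\delta/\log n$ and $I/\log n$. These take values in $[0,\infty]$, and we call them the dimension and information \emph{at the scale of $X$}. We say that $a$ is \emph{small} over $b$ if $d(a/b)=0$. Adding to $b$ an element small over $b$ changes neither $d(\,\cdot/b)$ nor $\iota(\,\cdot\,;\cdot/b)$. Note that a small element need not be algebraic.

\begin{lem}\label{lem:primitive}
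Let $X=\tp(x)$ be primitive, and work at its scale.
\begin{enumerate}
\item If $x$ forks with $a$, then $\Cb(a/x)$ is interalgebraic with $x$, and $\iota(x;a)>0$. In particular, $x$ is algebraic over finitely many terms of a Morley sequence of $a$ over $x$.
\item If $x'\in X$ is small over $x$, then $x'\in\acl(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), $\Cb(a/x)$ lies in $\acl(x)\setminus\acl(\emptyset)$; apply primitivity and Lemma~\ref{lem:cb}. For (2), the relation $d(x'/x)=0$ is an invariant, hence definable, equivalence relation on $X$. The code of the class of $x$ lies in $\dcl(x)$ and has dimension $1$. So $x$ is algebraic over it, and the class is finite.
\end{proof}

For primitive $X=\tp(x)$, we define, at the scale of $X$,
\[
\beta(X)=\inf\{\iota(x;a)\mid x\text{ forks with }a\}.
\]
Primitive types over parameters are treated by naming the parameters.

\section{A lower bound on the cost of forking}\label{sec:gap}

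\begin{thm}\label{thm:gap}
Every primitive type $X$ satisfies $\beta(X)>0$.
\end{thm}

We suppose otherwise, and work towards a contradiction for the rest of this section. Averages over definable sets are defined by transfer. Constants implicit in $O(\cdot)$ are standard, and $o(1)$ means infinitesimal.

\subsection{Choosing the counterexample}

\begin{lem}\label{lem:reduction}
We may assume that $X=\tp(x)$ is primitive, that $\beta(X)=0$, and that:
\begin{enumerate}
\item if $g$ is small over $x$, then $d(g)\in\{0,1\}$;
\item if $x'\in X$ and $x'\neq x$, then $d(x'/x)>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $g$ is small over $x$, and let $x,x'$ be a Morley pair over $g$. Then $d(x'/x)=d(x'/xg)=d(x/g)=1-d(g)$. So $d(g)$ takes finitely many values, and we can choose $g$ with the least positive value. Every term of a composition series for $g$ has dimension $0$ or $d(g)$. Hence there are consecutive terms $e,f$ with $d(e)=0$ and $d(f/e)=d(g)$. The primitive type $X'=\stp(f/e)$ satisfies (1) at its own scale, since anything small over $ef$ is small over $x$.

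Let $x$ fork with $a$. Take a Morley sequence $(a_j)$ of $a$ over $x$, independent from $ef$ over $x$. The quantity $\iota(f;a_1\dots a_j/e)$ starts at $0$ and reaches $d(f/e)>0$, by Lemma~\ref{lem:primitive}(1). Its increments are at most $\iota(xefa_{<j};a_j)=\iota(x;a)$. So it takes a value in $(0,\iota(x;a)]$, and it follows that $\beta(X')=0$.

Name $\acl(e)$, and replace $X$ by the quotient of $X'$ by interalgebraicity. Then (2) holds by Lemma~\ref{lem:primitive}(2).
\end{proof}

\begin{lem}\label{lem:intersection}
Let $x\in X$ and $d(x/v)>0$. If $\iota(w;x/v)=\iota(w;v/x)=0$, then $\iota(w;xv)=0$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:cb}, $g=\Cb(w/xv)$ is small over $x$ and small over $v$. If $d(g)=1$, then $x$ is small over $g$, hence over $v$, which is false. So $d(g)=0$ by Lemma~\ref{lem:reduction}(1), and $\iota(w;xv)\le d(g)=0$.
\end{proof}

\subsection{Mixing}

\begin{lem}\label{lem:mixing}
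There is a real $\eta>0$ such that, for every complete type $t\subseteq X^2$ other than the diagonal and every internal function $f\colon X\to[-1,1]$ of mean zero,
\[
\bigl|\E_{(x,x')\in t}\,f(x)f(x')\bigr|\le n^{-\eta}.
\]
\end{lem}
\begin{proof}
There are finitely many such $t$, so we may fix one. It is biregular by exactness, with degree $n^{\sigma+o(1)}$ for some $\sigma>0$. Let $P$ be its averaging operator, and let $j$ be the number of complete types in $X^2$. Consider the $n^{1+2j\sigma+o(1)}$ walks $x_0,\dots,x_{2j}$ whose steps alternately follow the converse of $t$ and $t$.

Suppose such a walk has dimension $1+2j\sigma$. Then $d(x_{i+1}/x_0\dots x_i)=\sigma$ for all $i$, so $\iota(x_0;x_{i+1}/x_i)=0$. The chain rule gives
\[
\iota(x_0;x_i)=\iota(x_0;x_{i+1})+\iota(x_0;x_i/x_{i+1}).
\]
The sequence $\iota(x_0;x_i)$ is therefore non-increasing. It takes at most $j$ values, so $\iota(x_0;x_i/x_{i+1})=0$ for some $i$. For this $i$, Lemma~\ref{lem:intersection} gives $\iota(x_0;x_i)=0$. Thus $\iota(x_0;x_{2j})=0$, and $x_0\ind x_{2j}$ by Lemma~\ref{lem:primitive}(1).

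So for some $\eta_0>0$, all but a fraction $n^{-\eta_0}$ of the walks have independent endpoints. Decreasing $\eta_0$, all but a fraction $n^{-\eta_0}$ of the pairs in $X^2$ are independent. The independent pairs form a single type, so each is joined by the same number of walks. Hence the endpoints of a random walk are within $O(n^{-\eta_0})$ of uniform in total variation, and $\langle f,(P^*P)^jf\rangle=O(n^{-\eta_0})$. Finally, since $\|f\|_2\le1$, the spectral theorem and H\"older's inequality give
\[
\langle f,Pf\rangle^2\le\langle f,P^*Pf\rangle\le\langle f,(P^*P)^jf\rangle^{1/j}.\qedhere
\]
\end{proof}

By a \emph{cut} we mean a complete type $R=\tp(x,a)$ in which $x\in X$ forks with $a$. Its \emph{cost} is $b=\iota(x;a)$. Put $Y=\tp(a)$, and for $a'\in Y$ put $Z_{a'}=\{x'\mid (x',a')\in R\}$. These sets have a common density $\rho=n^{-b+o(1)}$ in $X$, and each point of $X$ lies in a fraction $\rho$ of them. Define
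\[
c(x^1,\dots,x^r)=\Pr_{a'\in Y}\,[x^1,\dots,x^r\in Z_{a'}].
\]
By exactness, this depends only on the type of $(x^1,\dots,x^r)$. The point of the next lemma is that $\eta$ does not depend on the cut.

\begin{lem}\label{lem:correlation}
There is a real $\eta>0$ such that, for every cut and every $r\le4$, if $d(x^r/x^1\dots x^{r-1})>0$, then
\[
|c(x^1,\dots,x^r)-\rho\,c(x^1,\dots,x^{r-1})|\le n^{-\eta}.
\]
\end{lem}
\begin{proof}
Let $Q=\stp(x^r/x^1\dots x^{r-1})$, and let $f_a=1_{Z_a}-\rho$. The left side is unchanged when $x^r$ moves in $Q$. Averaging over $Q$ and applying Cauchy--Schwarz, its square is at most
\[
\E_a\bigl(\E_{x\in Q}f_a(x)\bigr)^2=\E_{x,x'\in Q}\,\E_a f_a(x)f_a(x').
\]
The inner average depends only on $t=\tp(x,x')$, so it equals its own average over $t$. For $x\ne x'$ it is therefore bounded by Lemma~\ref{lem:mixing}. The diagonal contributes at most $1/|Q|$. Only finitely many types of $r$-tuples occur, so $|Q|\ge n^{\eta_1}$ for a fixed $\eta_1>0$.
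\end{proof}

\subsection{A rigid relation}

Choose $a$ with $0<\iota(x;a)<1$, and a Morley sequence of $x$ over $a$. This sequence is not independent over $\emptyset$, because a later term forks with $\Cb(x/a)$. Let $u=(u_1,\dots,u_k)$ be its shortest dependent initial segment. Any $k-1$ coordinates of $u$ are independent. Moreover $d(u)=k-\theta$, where $0<\theta\le\iota(x;a)<1$. So for a set $S$ of coordinates,
\begin{equation}\label{eq:balanced}
d(u/u_S)=k-|S|-\theta\qquad(0\le|S|<k).
\end{equation}

By Lemma~\ref{lem:series}, there is a small $e\in\acl(u)$ with $\delta(e)$ maximal. Every small element of $\acl(u)$ then lies in $\acl(e)$. Put $U=\stp(u/e)\subseteq X^k$. We claim that
\begin{equation}\label{eq:macroscopic}
\text{if $u\in U$ forks with $v$ over $e$, then $\iota(u;v)>0$.}
\end{equation}
Indeed, $\Cb(v/u)$ lies in $\acl(u)\setminus\acl(e)$, so it has positive dimension, and Lemma~\ref{lem:cb} applies. Since $e$ is small, it can be ignored when computing $d$ and $\iota$.

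The next lemma says that $U$ is not preserved by any nontrivial coordinatewise operation, as a coset in a group would be.

\begin{lem}\label{lem:rigid}
Let $u^1,\dots,u^j\in U$, where $j\ge2$, and suppose that any $j-1$ of them are independent over $e$. Suppose also that, for all $i$ and $l$, the coordinate $u^l_i$ is small over $(u^{l'}_i)_{l'\ne l}$. Then $j=2$ and $u^1=u^2$.
\end{lem}
\begin{proof}
If $j=2$, use Lemma~\ref{lem:reduction}(2). Suppose $j\ge3$. Separating off the last coordinate, write $u^1=(z,x)$, $u^2=(z',x')$, and $u^3=(z'',x'')$. Let $B=(u^4,\dots,u^j)$.

Over $x'B$, each of $x$ and $x''$ is small over the other. Since $u^1\ind_e u^2B$, we get
\[
d(x''/zBx')=d(x''/zBu^2)=d(x/z)=1-\theta.
\]
Next, $z''$ is small over $zBz'$. So $d(x''/zBz')\le d(x''/z'')=1-\theta$, and equality holds by the previous display. Finally $d(x''/zB)=1$, because $u^3\ind_e u^1B$.

Put $w=(z,B,x'')$. As $zB\ind_e u^2$, the chain rule now gives
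\[
\iota(w;x'/z')=\iota(w;z'/x')=0,\qquad\iota(w;x'z')=\theta>0.
\]
But $d(x'/z')=1-\theta>0$, contradicting Lemma~\ref{lem:intersection}.
\end{proof}

Given $u^1,\dots,u^r\in U$, call the entry $u^j_i$ \emph{new} if it is not small over $u^1_i,\dots,u^{j-1}_i$. Let $\nu_j$ be the number of new entries of $u^j$. The \emph{weight} of the list is $\sum_j s_j$, where
\[
s_j=d(u^j/u^1\dots u^{j-1})-(1-\theta/k)\nu_j .
\]

\begin{lem}\label{lem:weight}
If $u^1,\dots,u^r\in U$ are distinct and not independent over $e$, then they can be listed in an order of negative weight.
\end{lem}
\begin{proof}
In any order, there are three cases for $s_j$.
\begin{itemize}
\item If $\nu_j=0$, then $s_j=0$.
\item If $0<\nu_j<k$, then \eqref{eq:balanced} gives $d(u^j/u^{<j})\le\nu_j-\theta$. So $s_j\le-\theta/k$.
\item If $\nu_j=k$, then $s_j\le0$. By \eqref{eq:macroscopic}, equality holds only if $u^j\ind_e u^{<j}$.
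\end{itemize}
Suppose every order has weight $0$. List a minimal dependent subset first, with any chosen member of it in last place. That member then has no new entries. So the subset satisfies the hypotheses of Lemma~\ref{lem:rigid}, which contradicts distinctness.
\end{proof}

\subsection{Poisson statistics}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
There are finitely many types over $\acl(e)$ in $U^4$. So we can fix a real $\eta\in(0,1)$ which satisfies Lemma~\ref{lem:correlation} and such that, for $r\le4$:
\begin{itemize}
\item every negative weight of an $r$-tuple from $U$ is at most $-\eta$;
\item the tuples dependent over $e$ form at most a fraction $n^{-\eta}$ of $U^r$, using \eqref{eq:macroscopic}.
\end{itemize}
Since $\beta(X)=0$, we can now choose a cut of cost $b<\eta/(100k)$. Let $m$ be the largest integer with $mb<1-\theta/k$. Put $\varepsilon=k-\theta-kmb$, so that $0<\varepsilon\le kb<\eta/100$.

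Choose $a_{i,s}\in Y$ uniformly and independently, for $i\le k$ and $s\le m$, and let
\[
N=\bigl|\{u\in U\mid u_i\in Z_{a_{i,s}}\text{ for all }i,s\}\bigr|.
\]
Its mean is $\lambda=|U|\rho^{km}=n^{\varepsilon+o(1)}$, which is infinite. For $r\le4$,
\[
\E\,N(N-1)\cdots(N-r+1)=\sum_{u^1,\dots,u^r\text{ distinct}}\ \prod_{i=1}^k c(u^1_i,\dots,u^r_i)^m .
\]

In a tuple independent over $e$, every entry is new. By Lemma~\ref{lem:correlation}, each $c(u^1_i,\dots,u^r_i)$ then equals $\rho^r+O(n^{-\eta})=\rho^r(1+O(n^{-\eta/2}))$. As $k$ and $m$ are standard, these tuples contribute $\lambda^r(1+O(n^{-\eta/2}))$.

Consider any other type over $\acl(e)$ of distinct tuples, listed in an order of weight at most $-\eta$. Adding a point never increases $c$. So if $\nu$ of the entries $u^1_i,\dots,u^r_i$ are new, Lemma~\ref{lem:correlation} gives
\[
c(u^1_i,\dots,u^r_i)\le\rho^\nu+4n^{-\eta}\le2\rho^\nu.
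\]
The type therefore contributes at most $n^{\kappa+o(1)}$, where
\[
\kappa=\sum_j\bigl(d(u^j/u^{<j})-mb\,\nu_j\bigr)=\sum_js_j+\frac{\varepsilon}{k}\sum_j\nu_j\le-\eta+4\varepsilon .
\]

Hence the $r$th factorial moment of $N$ is $\lambda^r+O(n^{-\eta/3})$ for $r\le4$. The first four central moments are linear combinations of the factorial moments, with coefficients $O(\lambda^4)=O(n^{\eta/20})$. So they agree with those of a Poisson variable, up to $o(1)$:
\begin{equation}\label{eq:poisson}
\E(N-\lambda)^2=\lambda+o(1),\qquad\E(N-\lambda)^4=3\lambda^2+\lambda+o(1).
\end{equation}

Let $G$ be the event that $(a_{i,s})$ is a Morley sequence of $Y$ over $e$. It is a single type over $\acl(e)$, so $N$ takes a constant value $N_0$ on $G$, by exactness. By Lemma~\ref{lem:forking}, $\Pr(G)=1-o(1)$. From \eqref{eq:poisson} and Cauchy--Schwarz, the complement of $G$ contributes $o(\sqrt\lambda)$ to $\E|N-\lambda|$ and $o(\lambda)$ to $\E(N-\lambda)^2$. Since $\E(N-\lambda)=0$, we get $N_0-\lambda=o(\sqrt\lambda)$. Then $\E(N-\lambda)^2=o(\lambda)$, contradicting \eqref{eq:poisson}.
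\end{proof}

\section{Finite rank}\label{sec:rank}

We now show that every primitive type has finite $U$-rank. We first find a type all of whose forking extensions are small, and then prove that they are algebraic.

\subsection{Cuts in general position}

In this subsection, $X=\tp(x)$ is primitive, $\beta=\beta(X)>0$, and we work at the scale of $X$.

\begin{lem}\label{lem:proper}
Suppose $d(x/y)>0$. There is $\gamma>0$ such that, whenever $0<\iota(x;a)<\beta+\gamma$ and $a\ind_x y$, we have $a\ind y$, and hence
\[
d(x/ya)=d(x/y)-\iota(x;a).
\]
\end{lem}
\begin{proof}
Take a composition series for $x$ over $y$. For any $a$, the chain rule gives $\iota(x;a/y)=\sum_i\iota(e_{i+1};a/ye_i)$. Steps of dimension $0$ contribute nothing. By Theorem~\ref{thm:gap}, each other step contributes either $0$ or at least a fixed positive amount. So there is $\gamma>0$ such that $\iota(x;a/y)$ never lies in $(0,\gamma)$.

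Let $a$ be as in the statement. Then
\begin{equation}\label{eq:split}
\iota(x;a)=\iota(xy;a)=\iota(y;a)+\iota(x;a/y).
\end{equation}
The base $\Cb(a/xy)=\Cb(a/x)$ is interalgebraic with $x$. So Lemma~\ref{lem:cb} gives $0<d(x/y)\le m\,\iota(x;a/y)$ for some $m$. Thus $\iota(x;a/y)\ge\gamma$, and $\iota(y;a)<\beta$.

Suppose $a$ forks with $y$, and let $g=\Cb(y/a)$. Then $g$ forks with $y$ and $g\ind_x y$, so $g$ forks with $x$. Take a Morley sequence $(y_j)$ of $y$ over $a$, independent from $x$ over $a$. Since $g$ is definable over it, there is a least $j$ such that $x$ forks with $y_1\dots y_j$. Then
\[
\beta\le\iota(x;y_1\dots y_j)=\iota(x;y_j/y_{<j})\le\iota(xy_{<j};y_j)\le\iota(a;y_j)=\iota(a;y),
\]
a contradiction. So $a\ind y$, and \eqref{eq:split} gives the formula.
\end{proof}

By the definition of $\beta$ and the existence of non-forking extensions, such elements $a$ exist, with $\iota(x;a)$ arbitrarily close to $\beta$.

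\begin{lem}\label{lem:regular}
There are $y$ and $e\in\acl(xy)$ such that $d(x/y)=d(e/y)=\beta$, the type $\stp(e/y)$ is primitive, and all its forking extensions have dimension $0$.
\end{lem}
\begin{proof}
Let $\sigma$ be the infimum of the positive values of $d(x/y)$. Lemma~\ref{lem:proper} gives $\sigma\ge\beta$. Choose $y$ with $0<d(x/y)<\sigma+\beta$. For $a$ as in that lemma, $d(x/ya)<\sigma$, so $d(x/ya)=0$ and $d(x/y)=\iota(x;a)$. Letting $\iota(x;a)$ tend to $\beta$, we get $d(x/y)=\beta$. Consequently $d(x/yc)\in\{0,\beta\}$ for every $c$.

A composition series for $x$ over $y$ thus has consecutive terms $e',e$ with $d(x/ye')=\beta$ and $d(x/ye)=0$. Replace $y$ by $ye'$. Then $\stp(e/y)$ is primitive, and $d(e/yc)=d(x/yc)\in\{0,\beta\}$ for every $c$. By Lemma~\ref{lem:primitive}(1), the value is $0$ when $e$ forks with $c$ over $y$.
\end{proof}

\subsection{Finiteness of flats}

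\begin{prop}\label{prop:minimal}
Let $D$ be a primitive type all of whose forking extensions have dimension $0$ at the scale of $D$. Then $D$ has $U$-rank $1$.
\end{prop}
\begin{proof}
Name the base of $D$, and work at its scale. For finite $A\subseteq D$, put $\cl(A)=\{x\in D\mid d(x/A)=0\}$. This is a pregeometry with rank function $d$. Its independent tuples are the Morley tuples of $D$, and its flats of finite rank are definable.

If $D$ has a non-algebraic forking extension with canonical base $g$, then a Morley sequence in that extension has rank at most $d(g)<\infty$. So it suffices to show that all flats of finite rank are finite. Suppose not, and let $k$ be least such that the flats of rank $k$ are infinite. Call these flats \emph{blocks}. We have $k\ge2$, by Lemma~\ref{lem:primitive}(2). We use the same letter for a block and its code.

All bases of a block $\ell$ have the same type over $\ell$. A Morley $k$-tuple in a non-algebraic strong type in $\ell$ is a basis, because flats of smaller rank are finite. So every basis is such a Morley tuple. Any two points of $\ell$ are independent in $D$ from a common third point of $\ell$, so they have the same strong type over $\ell$. Thus the points of $\ell$ form a stationary type $p_\ell$.

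\smallskip
\emph{Step 1: a primitive set at the scale of the blocks.}
Let $A=(a_1,\dots,a_{2k})$ be independent. Let $W=W(A)$ be the least set containing $A$ and containing each block spanned by $k$ of its points. Each stage of the inductive construction of $W$ is $A$-definable, so there are finitely many stages. Hence $W$ is definable, and $|W|\le|\ell|^{O(1)}$ for a block $\ell$.

If $A'\subseteq W$ is another independent $2k$-tuple, then $W(A')\subseteq W$. The two sets have the same size, so they are equal. Writing $w$ for the code of $W$, it follows that for each $j\le2k$, all independent $j$-tuples from $W$ have the same type over $w$.

We claim that a Morley $2k$-tuple in a strong type in $W$ over $w$ is independent in $D$. Otherwise the whole Morley sequence lies in the flat spanned by any $j$ of its terms, for some $1\le j<2k$, and this flat is algebraic over $w$. Then the independent $j$-tuples of $W$ span only finitely many flats. But let $\ell$ be a block spanned by $k$ entries of $A$, including $a_1$ and $a_{2k}$. For all but finitely many $x\in\ell$, the flat $\cl(x,a_2,\dots,a_j)$ has rank $j$. It cannot contain both $a_1$ and $a_{2k}$, so it meets $\ell$ in a finite set. This gives infinitely many such flats, proving the claim.

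As for blocks, it follows that $W$ is a stationary type over $w$, whose Morley $j$-tuples are exactly its independent $j$-tuples, for $j\le 2k$. It is also primitive. Indeed, suppose $g\in\acl(wx)$ and $x\notin\acl(wg)$, and let $x,x'$ be a Morley pair over $wg$. Then $x'\notin\cl(x)$, so $x\ind_w x'$. Hence $g\in\acl(wx)\cap\acl(wx')=\acl(w)$.

\smallskip
\emph{Step 2: two independent blocks are non-orthogonal.}
Let $\ell\subseteq W$ be a block, and let $x\in\ell$. All points of $\ell$ have the same type over $w\ell$, and this type has positive dimension at the scale of $W$. Apply Lemma~\ref{lem:proper} to $W$, over $w$. We obtain $a$ such that $a\ind_w\ell$ and $x$ forks with $a$ over $w\ell$.

Take a Morley sequence $(x_i\ell_i)_{0\le i\le m}$ of $x\ell$ over $wa$, long enough that $g=\Cb(x\ell/wa)$ is definable over its last $m$ terms. Since $\ell\ind_w a$, the tuple $(\ell_j)_{j\ne i}$ is independent from $ax_i\ell_i$ over $w$. So the $\ell_i$ are independent over $w$, and each $x_i$ realizes the non-forking extension of $p_{\ell_i}$ to $w\bar\ell$. On the other hand,
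\[
\delta(x_0/w\bar\ell\,x_1\dots x_m)\le\delta(x_0/w\ell_0g)=\delta(x_0/w\ell_0a)<\delta(x_0/w\bar\ell).
\]
Thus the $x_i$ are dependent over $w\bar\ell$, and the types $p_{\ell_i}$ are not pairwise orthogonal.

We have found blocks $\ell,\ell'\subseteq W$ with $\ell\ind_w\ell'$ and $p_\ell$ non-orthogonal to $p_{\ell'}$. Bases of $\ell$ and $\ell'$, chosen independently over $w$, together form a Morley $2k$-tuple of $W$. So $\ell\cup\ell'$ has rank $2k$.

\smallskip
\emph{Step 3: the binding group.}
Let $F$ be the algebraic closure of the codes of $\ell$ and $\ell'$, and let $V$ be the set of points of $\ell'$. Apply Fact~\ref{fact:binding} to $p_\ell$. We get a non-algebraic type $q$ over $F$, which is the image of $p_\ell|F$ under an $F$-definable function, and a group $G$ acting on $q$. By countable categoricity $G$ is definable, so it has a nilpotent normal subgroup $H$ of finite index, by Fact~\ref{fact:nilpotent}.

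Let $B$ be a basis of $\ell$, and let $c$ be a tuple from $V$. Then $d(B/\ell'c)=k$, so $B\ind\ell'c$. As $\ell\in\dcl(B)$, it follows that $B$ is a Morley tuple of $p_\ell$ over $F$, and that $B\ind_F c$. Since $k\ge2$, every Morley pair of $q$ is independent from $V$ over $F$. So $G$ is transitive on the Morley pairs of $q$.

In particular, a $G$-invariant equivalence relation on $q$ which contains one Morley pair is universal. Fix a Morley sequence $h_0,h_1,\dots$ in $q$. There are finitely many $H$-orbits, so two terms share one, and $H$ is transitive. The commutator subgroup $H'$ is not transitive, since a subgroup of a nilpotent group which maps onto the abelianization is the whole group, and a point stabilizer is proper. Hence the $h_i$ lie in distinct $H'$-orbits.

Now $H$ has finitely many orbits on Morley pairs. So some element of $H$ fixes $h_0$ and sends $h_i$ to $h_j$, where $i\ne j$. But $H/H'$ is abelian and transitive on the $H'$-orbits, so an element fixing one such orbit fixes them all. Then $h_i$ and $h_j$ lie in the same $H'$-orbit, a contradiction.
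\end{proof}

\subsection{Lachlan's conjecture for exact limits}

\begin{prop}\label{prop:finite}
Every primitive type has finite $U$-rank.
\end{prop}
\begin{proof}
Name the base of the type $X=\tp(x)$, and take $y$ and $e$ from Lemma~\ref{lem:regular}. By Proposition~\ref{prop:minimal}, $U(e/y)=1$. Choose $a$ as in Lemma~\ref{lem:proper}. Then $a\ind y$, $a\ind_x ye$, and $d(e/ya)=d(x/ya)=0$. So $a$ forks with $ye$.

Let $g=\Cb(ye/a)$. It is definable over a Morley sequence $y_1e_1,\dots,y_me_m$ over $a$. The tuple $\bar y$ is independent from $a$, hence from $g$. Therefore $U(g)=U(g/\bar y)\le m$. Also $g$ forks with $ye$ and $g\ind_x ye$, so $g$ forks with $x$. By Lemma~\ref{lem:primitive}(1), $x$ is algebraic over finitely many conjugates of $g$. So $U(x)$ is finite.
\end{proof}

\begin{thm}\label{thm:main}
Let $\M$ be an exact ultraproduct of finite structures. If $\Th(\M)$ is countably categorical and NIP, then it is $\omega$-stable, of finite Morley rank, and one-based.
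\end{thm}
\begin{proof}
By Lemma~\ref{lem:nip}, $\M$ is stable, so the preceding results apply. By Lemma~\ref{lem:series}, Proposition~\ref{prop:finite}, and the Lascar inequalities, every type over $\emptyset$ has finite $U$-rank. So $\Th(\M)$ is superstable, and Fact~\ref{fact:chl} finishes the proof.
\end{proof}

\begin{cor}\label{cor:lfp}
If $\C$ is an exact class with $\LFP$-NOP, and $\Th(\C)$ is complete and countably categorical, then $\Th(\C)$ is $\omega$-stable. No strictly stable, countably categorical theory is the limit theory of an exact class.
\end{cor}

\begin{rem}
Conversely, every $\omega$-stable, countably categorical theory is a limit of finite homogeneous substructures \cite{CHL}, and such approximations give exact classes \cite{Wo}. Countable categoricity cannot be dropped from Theorem~\ref{thm:main}. The everywhere infinite forest is stable and not one-based, yet it is the limit of an exact class \cite{GR}.
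\end{rem}

\section{The structure of stable classes}\label{sec:structure}

We return to arbitrary classes of finite structures, with no assumption of exactness.

\begin{thm}\label{thm:structure}
Let $\C$ be a class of finite structures in a finite relational signature $L$. The following are equivalent:
\begin{enumerate}
\item $\C$ has few counting types and $\FPC$-NIP.
\item $\C$ has few counting types and $\FPC$-NOP.
\item There are finitely many $\omega$-stable, countably categorical structures, in finite signatures extending $L$, such that almost every member of $\C$ is isomorphic to the $L$-reduct of an envelope of one of them.
\end{enumerate}
\end{thm}
\begin{proof}
($3\Rightarrow2$) By Fact~\ref{fact:envelopes}(1), the envelopes of $\M$ have boundedly many orbits on $r$-tuples. So $\C$ has few counting types. In an envelope, an $\FPC$ formula defines a union of orbits. This union is the restriction of one of the finitely many $\emptyset$-definable relations of $\M$ of that arity, and none of these has the order property.

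($2\Rightarrow1$) The independence property implies the order property.

($1\Rightarrow3$) Expand each $\A\in\C$ to $\A^+$ by predicates $P_{k,r,i}$, naming the $i$th $C^k$-type of $r$-tuples in the order of Fact~\ref{fact:fpc}(2). Each first-order formula of the expansion is equivalent to an $\FPC$ formula over $L$. Let $\M$ be an ultraproduct of the $\A^+$, along an ultrafilter $\mathcal U$. Then $\M$ is NIP.

For fixed $r$, the predicates $P_{k,r,i}$ partition $M^r$ into at most $N_r$ parts. These partitions refine one another as $k$ grows, so they stabilize. By Fact~\ref{fact:fpc}(1), every $\emptyset$-definable subset of $M^r$ is a union of parts. Hence $\M$ is countably categorical. For each $\varphi(x;y)$ and large $k$, the $C^k$-type of $b$ in $\A$ determines $|\varphi(A^+;b)|$. Hence $\M$ is exact.

By Theorem~\ref{thm:main}, $\M$ is $\omega$-stable. So it is interdefinable with its reduct to a finite sublanguage containing $L$. Apply Fact~\ref{fact:envelopes} to a countable model $\M_{\mathcal U}$ of the theory of this reduct. By exactness, the members of each distinguished family have a common size in $\M$. By \L o\'s's theorem, the structures $\A^+$ which have this property and satisfy $\chi$ form a set in $\mathcal U$. Thus the set $S_{\mathcal U}$ of members of $\C$ isomorphic to reducts of envelopes of $\M_{\mathcal U}$ belongs to $\mathcal U$.

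Finitely many of the sets $S_{\mathcal U}$ cover almost all of $\C$. Otherwise their complements would all lie in a single nonprincipal ultrafilter $\mathcal U'$, contradicting $S_{\mathcal U'}\in\mathcal U'$.
\end{proof}

\begin{cor}\label{cor:dichotomy}
Let $\C$ be a class with few counting types, in a finite relational signature. Then either $\C$ has the independence property in $\FPC$, or all of the following hold:
\begin{enumerate}
\item For each $r$, the automorphism groups of the members of $\C$ have boundedly many orbits on $r$-tuples.
\item The members of $\C$ fall into finitely many families, within each of which a structure is determined up to isomorphism by the sizes of a fixed finite list of interpretable sets.
\item The number of members of size at most $n$ is bounded by a polynomial in $n$.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem~\ref{thm:structure} and Fact~\ref{fact:envelopes} give (1) and (2), with the interpretable sets taken in the expansions $\A^+$. Each of the sizes in (2) is at most polynomial in the size of the structure, which gives (3).
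\end{proof}

\section{Further work}\label{sec:further}

Two hypotheses separate these results from the question of Bhaskar and Kruckman. The first is counting. We do not know whether every stable, countably categorical, pseudofinite theory is $\omega$-stable. Without exactness, the fluctuations in \eqref{eq:poisson} are no contradiction; they are what one expects in a sparse random structure.

The second is uniformity in the number of variables. We do not know whether $\FPC$-NOP alone makes the limit theories one-based. In Section~\ref{sec:gap}, countable categoricity allowed us to fix $\eta$ before choosing the cut. With only a bound for each $C^k$, the available $\eta$ could decrease with the complexity of the cut.

Finally, one can ask whether few counting types always implies few orbits, with no tameness assumption. A positive answer would replace the group-theoretic hypothesis of the Cherlin--Hrushovski classification by a purely combinatorial one. Theorem~\ref{thm:structure} is the $\FPC$-NIP case.

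\end{document}
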